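\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HZ}{\mathrm H\mathbf Z}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\sO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pr}{\mathrm{pr}}
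\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\title{The optimal stable range for the Hilbert scheme of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact connectivity of the map $\Hilb_d(\A^n)\to\BGL_{d-1}$ for $n\geq3$ and $2\leq d\leq n+\frac12(\sqrt{8n+1}-1)$. The answer is given on complex points, on real points, and in stable motivic homotopy theory with the exponential characteristic inverted. It is quadratic in $d$. For example, the integral cohomology of $\Hilb_d(\A^d)(\C)$ is a polynomial ring on Chern classes up to degree about $d^2$, whereas the stability theorem of Hoyois, Jelisiejew, Nardin, Totaro, and Yakerson reaches degree $2$. For $n\geq 2d-6$ and $d\geq5$, we also find the first relations among the Chern classes.
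\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how closely the Hilbert scheme of $d$ points in $\A^n$ approximates an infinite Grassmannian, as long as $d$ is not much larger than $n$.

The Hilbert scheme carries a vector bundle of rank $d-1$, whose fiber at $Z$ is the space of functions on $Z$ modulo constants. This bundle is classified by a morphism
\[
\gamma\colon\Hilb_d(\A^n)\to\Gr_{d-1}(\A^\infty)\simeq\BGL_{d-1}.
\]
Hoyois, Jelisiejew, Nardin, Totaro, and Yakerson proved that $\gamma$ becomes a motivic equivalence in the colimit over $n$ \cite[Theorem 2.1 and Corollary 4.9]{HJNTY}. For $n\geq d$, they showed that $\gamma$ is $(2n-2d+2)$-connected on complex points and $(n-d)$-connected on real points, and that its stable motivic cofiber is very $(n-d+2)$-effective \cite[Theorem 8.2]{HJNTY}.

The same range appears in later work. Graffeo, Monavari, Moschetti, and Ricolfi compared the punctual Hilbert scheme with a Grassmannian in the Grothendieck ring of varieties, modulo $\mathbf L^{n-d+2}$ \cite[Theorem B]{GMMR}. Stabilization of Quot schemes and nested Hilbert schemes was studied in \cite{Pielasa} and \cite{AGMMR}; for the Hilbert scheme itself, the range in \cite{AGMMR} is again $2n-2d+2$.

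We show that the true range is much larger, and we compute it. Set
\begin{equation}\label{eq:rho}
\rho=n+\binom{d-2}2-\sum_{j\geq5}\max\left\{0,\;2d-n+4-\binom j2\right\}.
\end{equation}
The sum vanishes if $n\geq 2d-6$. Let $\nu=2$ if $2d-n+4=\binom j2$ for some $j\geq5$, and let $\nu=1$ otherwise. Assume that
\begin{equation}\label{eq:range}
n\geq3\qquad\text{and}\qquad 2\leq d\leq n+\tfrac12\bigl(\sqrt{8n+1}-1\bigr).
\end{equation}
This includes all pairs $n\geq d\geq3$. Then \emph{each of the three stability statements above holds with $n-d+2$ replaced by $\rho$, and each fails with $\rho+1$}, see Theorems~\ref{thm:main} and~\ref{thm:top}. For the motivic statement we invert the exponential characteristic. In particular,
\[
\Z[c_1,\dots,c_{d-1}]\to H^*(\Hilb_d(\A^n)(\C),\Z)
\]
is an isomorphism in degrees less than $2\rho$, and its kernel in degree $2\rho$ has rank $\nu$. For $n=d=10$ the first relation is in degree $68$, and for $n=d=100$ it is in degree $8516$. For $n\geq2d-6$ and $d\geq5$, Theorem~\ref{thm:ring} presents the cohomology ring by explicit relations up to degree $4n+(d-4)(d-5)-4$.

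The range in \cite{HJNTY} comes from a codimension estimate that cannot be improved \cite[Remark 8.6]{HJNTY}. We argue instead with the punctual Hilbert scheme, which has the same homotopy type by Totaro \cite{Totaro}. It lies in the Grassmannian of all linear subspaces of codimension $d-1$ in the maximal ideal $\mm$, and we stratify the complement by the ideal that a subspace generates. After reduction to the embedding dimension, the strata that matter are described by a linear form $w$ and a subspace of the right kernel of the pairing
\[
\mm\times\mm^2\to F,\qquad (f,g)\mapsto w(fg).
\]
The key step is a Grassmannian flop, which replaces the right kernel by the left kernel. On the other side of the flop, the bottom cells are spaces of quadratic and cubic forms, and \eqref{eq:rho} comes from counting their dimensions.

Some upper bound on $d$ is necessary for \eqref{eq:rho} to be correct, see Remark~\ref{rem:large-d}. We do not determine the optimal range beyond \eqref{eq:range}, and we do not address the unstable $\A^1$-connectivity statement in \cite[Theorem 8.2(2)]{HJNTY}.

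\subsubsection*{Notation and terminology}
We work over a perfect field $F$ of exponential characteristic $e$, and \emph{$e$ is inverted in all categories $\SH(-)$ of motivic spectra}. We use the six operations on these categories \cite{CD}. A variety is a reduced separated $F$-scheme of finite type; fibers and locally closed subsets carry the reduced structure. A stratification is a finite filtration by closed subsets, and a paving is a stratification whose strata are affine spaces.

For $p\colon Y\to\Spec F$ separated of finite type, put $h(Y)=p_!p^!\one$. If $Y$ is smooth, this is $\Sigma^\infty_\T Y_+$, where $\T=\A^1/\Gm$. For singular $Y$, we use $h(Y)$ as the stable homotopy type and to define motivic cohomology; compare \cite[Remark 8.4]{HJNTY}. An ind-variety is a sequential colimit of closed immersions, and its invariants are the colimits of those of its stages.

A spectrum is \emph{very $r$-effective} if it is generated under colimits and extensions by the $\T^r\otimes h(Y)$ with $Y$ smooth. Equivalently, it is $r$-effective and $r$-connective for the homotopy $t$-structure \cite[\S3]{Bachmann}. As in \cite{HJNTY}, a map of spaces is \emph{$r$-connected} if its homotopy fibers are $r$-connected. Binomial coefficients are polynomials in the upper entry.

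\section{Borel--Moore motives and Grassmannian flops}

For a variety $p\colon Y\to\Spec F$ and a virtual vector bundle $\xi$ on $Y$, let
\[
M(Y;\xi)=p_*\Sigma^\xi p^!\one\in\SH(F),\qquad M(Y)=M(Y;0).
\]
If $Y$ is proper, then $M(Y)=h(Y)$. For $Z\subset Y$ closed, there is a cofiber sequence
\begin{equation}\label{eq:loc}
M(Z;\xi)\to M(Y;\xi)\to M(Y-Z;\xi).
\end{equation}
If $Y'\to Y$ is a torsor under a vector bundle $\mathcal V$, then
\begin{equation}\label{eq:aff}
M(Y';\xi)\simeq M(Y;\xi+\mathcal V).
\end{equation}

Our main tool is the following comparison.

\begin{prop}\label{prop:flop}
Let $\sigma$ be an $m\times m'$ matrix of regular functions on a variety $B$, and let $u\geq0$. Consider the ind-varieties
\begin{align*}
R&=\{(b,W)\in B\times\Gr_u(\A^{m}\oplus\A^\infty)\mid \im\sigma(b)\subset W\},\\
R'&=\{(b,W')\in B\times\Gr_u(\A^{m'}\oplus\A^\infty)\mid \im\sigma(b)^{\mathsf T}\subset W'\}.
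\end{align*}
For every virtual representation $\xi$ of $\GL_u$, there is an equivalence
\[
M(R;\xi(W))\simeq M(R';\xi(W'^\vee)).
\]
\end{prop}

The finite-dimensional versions of $R$ and $R'$ are related by a Grassmannian flip or flop. Jiang \cite{Jiang} compared their Chow groups and motives when the degeneracy loci of $\sigma$ have the expected dimensions. We need the statement for arbitrary $\sigma$.

For a morphism of varieties $f\colon Y\to B$, write $h(Y/B;\xi)=f_!\Sigma^\xi p^!\one\in\SH(B)$. This is covariant in $Y$. If $f$ is proper, its direct image in $\SH(F)$ is $M(Y;\xi)$. The next lemma is a form of the contraction principle, which goes back to Springer \cite{Springer}.

\begin{lem}\label{lem:contraction}
Let $\Gm$ act trivially on $B$ and linearly on $\A^N$ with positive weights. Let $\pi\colon Y\to\A^N_B$ be proper and equivariant, let $Y_0$ be the preimage of the zero section, and let $\xi$ be an equivariant virtual bundle on $Y$. Then $h(Y_0/B;\xi)\to h(Y/B;\xi)$ is an equivalence.
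\end{lem}

\begin{proof}
Let $q\colon\A^N_B\to B$ be the projection and $j$ the inclusion of the complement of the zero section. By localization and base change, the cofiber is $q_!E$, where $E=j_*j^*\pi_*\Sigma^\xi p^!\one$. Let $\act,\pr\colon\A^1\times\A^N_B\to\A^N_B$ be the action and the projection, and let $i_\lambda$ be the inclusion of the fiber over $\lambda\in\{0,1\}$.

Since $\act\circ i_0$ factors through the zero section, $i_0^!\act^!E=0$. Hence the equivalence $\pr^!E\simeq\act^!E$ over $\Gm\times\A^N_B$, given by equivariance, extends to a morphism $\theta\colon\pr^!E\to\act^!E$. As $q\circ\pr=q\circ\act$, we can form the composite
\[
q_!E\simeq q_!\pr_!\pr^!E\xrightarrow{\theta}q_!\act_!\act^!E\to q_!E.
\]
The first equivalence is induced by either of the sections $i_\lambda$. So for each $\lambda$, the composite factors as $q_!E\to q_!i_\lambda^!\act^!E\to q_!E$. Taking $\lambda=1$ shows that it is an equivalence, and taking $\lambda=0$ shows that it is zero. Thus $q_!E=0$.
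\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flop}]
Let $R_L\subset R$ be the stage where $W\subset\A^{m+L}$. Let $Y_L$ be the variety of triples $(b,W,\tilde\sigma)$, where $W\in\Gr_u(\A^{m+L})$ and $\tilde\sigma\colon\A^{m'}\to W$ is a linear map whose projection to $\A^m$ is $\sigma(b)$. The morphism $Y_L\to B\times\Hom(\A^{m'},\A^L)$ is proper and equivariant for the scaling of $\A^L$, and its zero fiber is $R_L$. By Lemma~\ref{lem:contraction},
\[
h(R_L/B;\xi(W))\simeq h(Y_L/B;\xi(W)).
\]

Let $D_{L,L'}$ be the variety of pairs consisting of a point $b\in B$ and an $(m+L)\times(m'+L')$ matrix of rank exactly $u$ with upper left corner $\sigma(b)$. Taking the image $W$ and the first $m'$ columns defines a smooth morphism $D_{L,L'}\to Y_L$. Its fiber consists of the maps $v\colon\A^{L'}\to W$ such that $(\tilde\sigma,v)$ is surjective.

Locally on $Y_L$, choose a basis $v_0$ of $W$. The homotopies $(v,\lambda v_0)$ and $(\lambda v,v_0)$ connect the inclusion $D_{L,L'}\to D_{L,L'+u}$ to a map that factors through $Y_L$. Hence $\colim_{L'}D_{L,L'}$ is motivically contractible over $Y_L$, and
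\[
\colim_{L,L'}h(D_{L,L'}/B;\xi(W))\simeq\colim_L h(R_L/B;\xi(W)).
\]
The image of the transposed matrix is canonically $W^\vee$. By symmetry, the left side is therefore also equivalent to $\colim_{L'}h(R'_{L'}/B;\xi(W'^\vee))$. Now apply the direct image $\SH(B)\to\SH(F)$, which preserves colimits.
\end{proof}

We also need two effectivity statements. The first is a standard consequence of alterations.

\begin{lem}\label{lem:effective}
For every variety $Y$, the spectrum $M(Y)$ is very effective, and $[\T^r,\Sigma\HZ\otimes M(Y)]=0$ for all $r$.
\end{lem}

\begin{proof}
We show that $M(Y)$ is very effective and that $[\T^r,\Sigma^i\HZ\otimes M(Y)]=0$ for all $i>0$. These properties are stable under colimits, extensions, and retracts, and they can be checked after localizing at each prime $\ell\neq e$. They hold for smooth projective $Y$, by duality and the vanishing of $H^{2a+i}(Y,\Z(a))$ for $i>0$.

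We induct on $\dim Y$. By \eqref{eq:loc}, the claim for $Y$ is then equivalent to the claim for any dense open subset, so we may assume that $Y$ is smooth and connected with trivial tangent bundle. In characteristic zero, we conclude by resolution of singularities.

In positive characteristic, Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO} gives, after shrinking $Y$, a connected finite \'etale cover $V\to Y$ of degree prime to $\ell$ such that $V$ is open in a smooth projective variety. By Riou \cite[Appendix B]{LYZ}, for such a cover the map $h(V)\to h(Y)$ has an $\ell$-local section after shrinking $Y$ further. Since $M(Y)\simeq\T^{\dim Y}\otimes h(Y)^\vee$, and likewise for $V$, the spectrum $M(Y)$ is $\ell$-locally a retract of $M(V)$.
\end{proof}

\begin{lem}\label{lem:paving}
Let $Z\to Y$ be a morphism of varieties whose fiber over every point $y\in Y$ is paved by affine spaces over $\kappa(y)$ of dimension at least $r$. If $\xi$ has constant rank, then $M(Z;\xi)$ is very $(r+\rk\xi)$-effective.
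\end{lem}

\begin{proof}
By noetherian induction and \eqref{eq:loc}, we may replace $Y$ by a nonempty open subset. Vector bundles on an affine space over a field are trivial. Spreading out from a generic point, we may thus assume that $Z$ is stratified by varieties $Y\times\A^{r'}$ with $r'\geq r$, on which $\xi$ is trivial. Apply \eqref{eq:loc}, \eqref{eq:aff}, and Lemma~\ref{lem:effective}.
\end{proof}

We apply this lemma to ind-varieties one stage at a time.

\section{Subspaces and the ideals they generate}\label{sec:strata}

Let $S_n=F[[x_1,\dots,x_n]]$, with maximal ideal $\mm_n$. For an ideal $\fa\subset\mm_n$ of finite colength, let $G_m(\fa)$ be the ind-variety of linear subspaces $K\subset\fa$ of codimension $m$ that contain a power of $\mm_n$. Its stages are the Grassmannians of $\fa/\mm_n^N$ for large $N$. Let $Q_m(\fa)\subset G_m(\fa)$ be the projective variety of those subspaces that are ideals. Thus $Q_{d-1}(\mm_n)$ is the punctual Hilbert scheme of degree $d$.

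Write $\mu(I)=\dim I/\mm_nI$ for the number of generators of $I$. Then
\begin{equation}\label{eq:mu}
\mu(I)\geq n\ \text{ for }I\in Q_v(\mm_n),\qquad
\mu(J)\geq\binom{k+1}2-v\ \text{ for }J\in Q_v(\mm_k^2).
\end{equation}
The first inequality is Krull's theorem. The second holds because $J/\mm_kJ$ surjects onto a subspace of $\mm_k^2/\mm_k^3$ of codimension at most $v$.

We stratify $G_m(\fa)$ by the subsets
\[
G^i_m(\fa)=\{K\mid \dim S_nK/K=i\},\qquad 0\leq i\leq m.
\]
The closed stratum is $G_m^0(\fa)=Q_m(\fa)$.

\begin{lem}\label{lem:generate}
The fiber of the morphism $G^i_m(\fa)\to Q_{m-i}(\fa)$, $K\mapsto S_nK$, over an ideal $I$ is paved by affine spaces of dimension at least $i\mu(I)$.
\end{lem}

\begin{proof}
By Nakayama's lemma, the fiber consists of the $K\in G_i(I)$ with $K+\mm_nI=I$. The map $K\mapsto K\cap\mm_nI$ makes it a torsor under a vector bundle of rank $i\mu(I)$ on $G_i(\mm_nI)$. Restrict this torsor to the Schubert cells.
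\end{proof}

The embedding dimension of $I$ is $\dim\mm_n/(I+\mm_n^2)$. The following description is a geometric form of the recursion for embedding dimension strata in \cite{GMMR}.

\begin{lem}\label{lem:embdim}
The variety $Q_v(\mm_n)$ has a stratification with one stratum for each $0\leq k\leq\min(n,v)$ and each Schubert cell $\A^a$ of $\Gr_k(\A^n)$. This stratum consists of ideals of embedding dimension $k$. It is the product of $\A^a$ with the total space of the vector bundle $(\mm_k^2/J)^{\oplus(n-k)}$ over $Q_{v-k}(\mm_k^2)$.

Up to a linear change of coordinates depending on the point of $\A^a$, the ideal corresponding to $(J,f_{k+1},\dots,f_n)$ satisfies
\begin{equation}\label{eq:split}
I=\mathfrak b\oplus J,\qquad \mm_nI=\mm_n\mathfrak b\oplus\mm_kJ,
\end{equation}
where $\mathfrak b=(x_{k+1}-\tilde f_{k+1},\dots,x_n-\tilde f_n)$ for any lifts $\tilde f_j\in\mm_k^2$. In particular, $\mu(I)=n-k+\mu(J)$.
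\end{lem}

\begin{proof}
Stratify by the Schubert cell that contains the image of $I$ in $\mm_n/\mm_n^2$. The map $\GL_n\to\Gr_k(\A^n)$ has a section over each cell, so we may assume that this image is spanned by $x_{k+1},\dots,x_n$. Then $S_k\to S_n/I$ is surjective with kernel $J\subset\mm_k^2$. The ideal $I$ is determined by $J$ and by the images $f_j\in\mm_k^2/J$ of the $x_j$ for $j>k$, and these data are arbitrary. This construction works in families. Finally, the automorphism $x_j\mapsto x_j-\tilde f_j$ of $S_n$ reduces \eqref{eq:split} to the case $\tilde f_j=0$, where it is clear.
\end{proof}

\begin{cor}\label{cor:strata}
The ind-variety $G^i_m(\mm_n)$ has a stratification whose strata map to the varieties $\A^a\times Q_{m-i-k}(\mm_k^2)$, with $k$ the embedding dimension of $S_nK$. The fiber over a point with second coordinate $J$ is the product of an affine space with the set of $K$ generating one fixed ideal. The product decomposition is induced by a family of automorphisms of $S_n$, and the fiber is paved by affine spaces of dimension at least
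\[
(n-k)(m-k)+i\mu(J).
\]
\end{cor}

\begin{proof}
Pull back the stratification of $Q_{m-i}(\mm_n)$. For fixed $J$, choose the lifts $\tilde f_j$ in a linear complement of $J$ in $\mm_k^2$. The automorphisms $x_j\mapsto x_j-\tilde f_j$ are then parametrized by $\A^{(n-k)(m-i-k)}$, and they give the product decomposition. By Lemma~\ref{lem:generate}, the other factor is paved by affine spaces of dimension at least $i(n-k+\mu(J))$.
\end{proof}

\section{The optimal stability theorem for the Hilbert scheme}\label{sec:main}

Write $\mm=\mm_n$, $G=G_{d-1}(\mm)$, and $X=Q_{d-1}(\mm)$. Polynomials of degree less than $d$ span the ring of functions on any subscheme of degree $d$. Identifying those without constant term with $\mm/\mm^d$, we realize the classifying map as a morphism
\[
\gamma\colon\Hilb_d(\A^n)\to G\cong\Gr_{d-1}(\A^\infty)
\]
which restricts to the inclusion on $X$. Let $C\in\SH(F)$ be the cofiber of $h(\gamma)$.

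We say that a motivic spectrum $E$ has \emph{type $(r,\nu)$} if there is a map $(\T^r)^{\oplus\nu}\to E$ whose cofiber becomes very $(r+1)$-effective after one suspension.

\begin{thm}\label{thm:main}
Assume \eqref{eq:range}, and let $\rho$ and $\nu$ be as in the introduction. Then $C$ has type $(\rho,\nu)$. In particular, $C$ is very $\rho$-effective and is not $(\rho+1)$-effective.
\end{thm}

Since $\rho$ tends to infinity with $n$, it follows that $C$ is also the cofiber of $h(\Hilb_d(\A^n))\to h(\Hilb_d(\A^\infty))$. We prove the theorem at the end of this section.

\begin{cor}\label{cor:motivic}
Assume \eqref{eq:range}. For every $\Z[1/e]$-module $A$ and every $a<\rho$, the map
\[
H^*(\BGL_{d-1},A(a))\to H^*(\Hilb_d(\A^n),A(a))
\]
is an isomorphism. On $H^{2\rho}(-,\Z[1/e](\rho))$, its kernel is a direct summand of rank $\nu$.
\end{cor}

We first record the formal properties of types.

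\begin{lem}\label{lem:type}
\leavevmode
\begin{enumerate}
\item A spectrum $E$ of type $(r,\nu)$ is very $r$-effective, and $(\T^r)^{\oplus\nu}\to E$ is an isomorphism on motivic cohomology of weight $r$. If $\nu>0$, then $E$ is not $(r+1)$-effective.
\item If $E'\to E\to E''$ is a cofiber sequence and $E'$, $E''$ have types $(r,\nu')$, $(r,\nu'')$, then $E$ has type $(r,\nu'+\nu'')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\Sigma^{-1}\T\simeq\Gm$ is very effective, and that an $(r+1)$-effective spectrum has no motivic cohomology in weights $\leq r$. For (2), Morel's connectivity theorem \cite{Morel} gives $[\T^r,\Sigma E']=0$. Hence $(\T^r)^{\oplus\nu''}\to E''$ lifts to $E$. The cofiber of the resulting map $(\T^r)^{\oplus(\nu'+\nu'')}\to E$ is an extension of the two given cofibers.
\end{proof}

Next come the numerical estimates. Put $s=d-2$ and $t=s-n$, and for $c\geq0$ define
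\[
\tau(c)=(c-t)(c+1)-c+\binom{s-c+1}2+\binom{c+2}3.
\]
If $t\geq0$, then \eqref{eq:range} says that $n\geq\binom{t+3}2$. In all cases it implies $s\leq2n-3$.

\begin{lem}\label{lem:numbers}
Assume \eqref{eq:range}. In \textup{(2)} and \textup{(3)}, let $k+u=s$ with $0\leq k\leq n$ and $u\geq1$.
\begin{enumerate}
\item The minimum of $\tau$ on the nonnegative integers is $\rho$. It is attained exactly $\nu$ times, and every minimizer $c$ satisfies $t<c\leq s/2$.
\item If $0\leq c<u$, then
\[
(n-k)(u+1)-u+(k-c)(u-c)+\binom{k+1}2+\binom{c+2}3>\rho.
\]
\item If $J\in Q_v(\mm_k^2)$ with $v<u$, then $(n-k)(u+1)+2\mu(J)-2\geq\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\tau(0)=n+\binom s2$ and
\begin{equation}\label{eq:diff}
\tau(c+1)-\tau(c)=\binom{c+5}2-(s+t+8),\qquad s+t+8=2d-n+4.
\end{equation}
These differences are strictly increasing, which gives the minimum and its multiplicity. If $t\geq0$, then $\tau(t+1)-\tau(t)=\binom{t+3}2-n-1<0$. So every minimizer exceeds $t$. If $c\geq1$ is a minimizer, then $\binom{c+4}2\leq s+t+8\leq s+c+7$, whence $s\geq(c^2+5c-2)/2\geq2c$.

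(2) With $j=u-c\geq1$, the left side equals
\begin{equation}\label{eq:excess}
\tau(c)+(c-t)j+\binom j2.
\end{equation}
This exceeds $\rho$ if $c>t$. Otherwise put $g=t-c\geq0$. Then
\[
\binom j2-gj=\binom{j-g}2-\binom{g+1}2\geq-\binom{g+1}2.
\]
The differences \eqref{eq:diff} at $c,\dots,t$ are distinct negative integers, so $\tau(c)\geq\tau(t+1)+\binom{g+2}2$. The claim follows.

(3) For $k=0$ we have $\mu(J)=0$, and the left side minus $\tau(0)$ is $\frac12s(2n+1-s)-2\geq0$. For $k=1$ we have $\mu(J)=1$, and the left side minus $\tau(0)$ is $\frac12(s-1)(2n-2-s)-1$. This is nonnegative, since the two factors are positive integers with sum at least $3$.

Let $k\geq2$. By \eqref{eq:mu}, the left side is at least
\[
\Lambda=(u-t)(u+1)+k(k+1)-2u.
\]
If $t\leq0$, then
\begin{equation}\label{eq:tau1}
\Lambda-\tau(1)=-t(u-1)+\binom{u-k}2+k-2\geq0.
\end{equation}
If $t\geq1$, put $z=u-k$. Then
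\begin{gather*}
\Lambda=\frac{ns}2-t+\frac{z(z-t-2)}2\geq\frac{ns}2-t-\frac{(t+2)^2}8,\\
\tau(t+1)=\binom n2+\binom{t+3}3+1\leq\binom n2+\frac{n(t+1)}3+1.
\end{gather*}
Therefore
\[
\Lambda-\tau(t+1)\geq\frac{(t+1)(n-6)}6-\frac{(t+2)^2}8.
\]
For $t\geq2$ this is nonnegative, as $n-6\geq(t+6)(t-1)/2$. For $t=1$ and $n\geq7$ it exceeds $-1$, which suffices because $\Lambda-\tau(t+1)$ is an integer.

There remains $t=1$, $n=6$. Here $\rho=20$ and $\Lambda=20+z(z-3)/2$ with $z$ odd, so only $k=3$, $u=4$ needs attention. In that case $J\subset\mm_3^2$ has colength at most $7$ in $S_3$, whereas a complete intersection in $\mm_3^2$ has colength at least $2^3$. So $\mu(J)\geq4$, and the left side of (3) is at least $21$.
\end{proof}

For an ideal $\fa\subset\mm_n$ of finite colength, define the variety
\[
P_v(\fa)=\{(I,\varphi)\mid I\in Q_v(\fa),\ \varphi\in(I/\mm_nI)^\vee\}.
\]
It is closed in the vector bundle $(I/\mm_n^N)^\vee$ over $Q_v(\fa)$, for large $N$. The flop enters in the next proposition.

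\begin{prop}\label{prop:core}
Assume \eqref{eq:range}. Let $k+u=s$ with $1\leq k\leq n$ and $u\geq0$, and write $\nn=\mm_k$. Let $\eta$ be the virtual bundle associated with $\nn^2/J$ by a virtual representation of $\GL_u$ of rank $(n-k)(u+1)$. Then $M(P_u(\nn^2);\eta)$ has type $(\rho,1)$ if $\tau(u)=\rho$, and type $(\rho,0)$ otherwise.
\end{prop}

\begin{proof}
Let $B$ be the affine space $(\nn^2/\nn^{u+3})^\vee$, and put
\begin{align*}
R&=\{(w,K)\in B\times G_u(\nn^2)\mid w(\nn K)=0\},\\
R'&=\{(w,K')\in B\times G_u(\nn)\mid w(K'\nn^2)=0\}.
\end{align*}
Both conditions depend only on the ideals $J=S_kK$ and $I'=S_kK'$. Since $J\supset\nn^{u+2}$ and $I'\supset\nn^{u+1}$, the form $w$ ranges over $(\nn^2/\nn J)^\vee$ in the first case and over $(\nn^2/I'\nn^2)^\vee$ in the second.

Let $R^i\subset R$ be the preimage of $G_u^i(\nn^2)$. Restricting $w$ to $J$ makes $R^0$ a torsor over $P_u(\nn^2)$ under $(\nn^2/J)^\vee$. Consider the virtual bundle $\zeta=\eta-(\nn^2/K)^\vee$ on $R$, which has rank $(n-k)(u+1)-u$. By \eqref{eq:loc} and \eqref{eq:aff}, there is a cofiber sequence
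\[
\Sigma^{-1}M(R-R^0;\zeta)\to M(P_u(\nn^2);\eta)\to M(R;\zeta).
\]
Let $i\geq1$ and $J\in Q_{u-i}(\nn^2)$. Then $\dim\nn^2/\nn J=u-i+\mu(J)$. By Lemma~\ref{lem:generate}, the fiber of $R^i$ over $J$ is paved by affine spaces of dimension at least $u-i+(i+1)\mu(J)$. Adding the rank of $\zeta$ gives
\[
(n-k)(u+1)+(i+1)(\mu(J)-1)+1\geq\rho+1,
\]
by Lemma~\ref{lem:numbers}(3) and $\mu(J)\geq1$. By Lemma~\ref{lem:paving}, the first term of the cofiber sequence has type $(\rho,0)$. It therefore suffices to find the type of $M(R;\zeta)$.

Let $\sigma(w)$ be the matrix of the pairing
\[
\nn/\nn^{u+1}\times\nn^2/\nn^{u+2}\to F,\qquad(f,g)\mapsto w(fg).
\]
Replacing $K$ and $K'$ by their annihilators identifies $R$ and $R'$ with the ind-varieties of Proposition~\ref{prop:flop}. Hence $M(R;\zeta)\simeq M(R';\zeta')$ for some $\zeta'$ of the same rank as $\zeta$.

Stratify $R'$ by applying Corollary~\ref{cor:strata} to $G_u(\nn)$. Consider a stratum on which $I'$ has embedding dimension $c$, so that $c\leq\min(k,u)$. In suitable coordinates, $I'\subset(x_{c+1},\dots,x_k)+\nn^2$. Thus $\nn^2/I'\nn^2$ surjects onto the direct sum of the quadratic forms in $k$ variables and the cubic forms in $c$ variables:
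\begin{equation}\label{eq:cubics}
\dim\nn^2/I'\nn^2\geq\binom{k+1}2+\binom{c+2}3.
\end{equation}
The definition of $R'$ is invariant under automorphisms of $S_k$. So over each fiber in Corollary~\ref{cor:strata}, $R'$ is a trivial vector bundle whose rank is the left side of \eqref{eq:cubics}. That fiber is itself paved by affine spaces of dimension at least $(k-c)(u-c)$. By Lemmas~\ref{lem:paving} and~\ref{lem:numbers}(2), every stratum with $c<u$ contributes a very $(\rho+1)$-effective spectrum to $M(R';\zeta')$.

The case $c=u$ occurs exactly when $u\leq k$. It means that $K'=I'\supset\nn^2$, and then equality holds in \eqref{eq:cubics}. This part of $R'$ is a vector bundle over $\Gr_u(\A^k)$, and its rank plus the rank of $\zeta'$ is $\tau(u)$. Each Schubert cell $\A^a$ therefore contributes $\T^{\tau(u)+a}$, and exactly one cell has $a=0$. By Lemma~\ref{lem:numbers}(1), we have $\tau(u)\geq\rho$, and equality implies $u\leq k$. We conclude by Lemma~\ref{lem:type}(2).
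\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Hilbert--Chow morphism to $\Sym^d(\A^n)$ is proper and equivariant for scaling, and its target embeds equivariantly in an affine space with positive weights. Lemma~\ref{lem:contraction} gives $h(X)\simeq h(\Hilb_d(\A^n))$, so $C\simeq M(G-X)$ by \eqref{eq:loc}. With a view to real points, we prove slightly more than is needed here:
\begin{equation}\label{eq:twisted}
M(G-X;\xi)\text{ has type }(\rho,\nu)\quad\text{for }\xi=0\text{ and for }\xi=\det(\mm/K)-\sO.
\end{equation}

\emph{Step 1: the strata $G^i_{s+1}(\mm)$ with $i\geq2$.} In Corollary~\ref{cor:strata}, put $u=s-k$. Then $J\in Q_{u+1-i}(\mm_k^2)$, and the affine spaces have dimension at least $(n-k)(u+1)+2\mu(J)$. This exceeds $\rho$ by Lemma~\ref{lem:numbers}(3), so these strata contribute spectra of type $(\rho,0)$. It remains to treat $U=G^1_{s+1}(\mm)$.

\emph{Step 2: reduction from $U$ to $P_s(\mm)$.} Write $I^\vee=\colim_N(I/\mm^N)^\vee$, and let
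\[
\tilde U=\{(I,[\varphi:v])\mid I\in Q_s(\mm),\ [\varphi:v]\in\bP(I^\vee\oplus\A^\infty),\ (\varphi|_{\mm I},v)\neq0\}.
\]
Setting $K=\ker\varphi$ identifies $U$ with the closed subset $\{v=0\}$ of $\tilde U$. The line bundle $\det(\mm/K)$ extends to $\tilde U$ as $\det(\mm/I)\otimes\sO(1)$, so $\xi$ extends as well. Let $U'$ be the closed subset $\{\varphi|_{\mm I}=0\}$.

The complement $\tilde U-U$ is a vector bundle of infinite rank over $Q_s(\mm)\times\bP^\infty$, and $\tilde U-U'$ is a vector bundle of infinite rank over $U$. Their Borel--Moore motives are very $r$-effective for every $r$, hence zero. Thus $M(U;\xi)\simeq M(U';\xi)$.

The projection $U'\to\bP^\infty$ is a product over each cell $\A^a$, with fiber $P_s(\mm)$. So $M(U';\xi)$ has an exhaustive filtration with graded pieces $\T^a\otimes M(P_s(\mm);\xi)$ for $a\geq0$, where now $\xi$ is $0$ or $\det(\mm/I)-\sO$. It suffices to show that $M(P_s(\mm);\xi)$ has type $(\rho,\nu)$, for then the pieces with $a\geq1$ are very $(\rho+1)$-effective.

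\emph{Step 3: reduction to the embedding dimension.} If $s=0$, then $P_s(\mm)=\A^n$ and $(\rho,\nu)=(n,1)$. Let $s\geq1$, and pull back the stratification of Lemma~\ref{lem:embdim} to $P_s(\mm)$. The nonempty strata have $k\geq1$; put $u=s-k$.

By \eqref{eq:split}, a stratum is the product of a cell $\A^a$ with a variety obtained from $P_u(\mm_k^2)$ in two steps. The first step is the vector bundle $(\mm_k^2/J)^{\oplus(n-k)}$, which records the $f_j$. The second is a torsor under $\sO^{\oplus(n-k)}$, which records the extension of $\varphi$ from $J$ to $I$. Moreover $\det(\mm/I)\cong\det(\mm_k^2/J)$. By \eqref{eq:aff}, the stratum contributes
\[
\T^a\otimes M\bigl(P_u(\mm_k^2);\ \xi+(n-k)(\mm_k^2/J+\sO)\bigr).
\]
By Proposition~\ref{prop:core}, this has type $(\rho,1)$ if $a=0$ and $\tau(u)=\rho$, and type $(\rho,0)$ otherwise. By Lemma~\ref{lem:numbers}(1), each of the $\nu$ minimizers $u$ satisfies $1\leq s-u\leq n$, so it occurs exactly once with $a=0$. Lemma~\ref{lem:type} now gives \eqref{eq:twisted} and the theorem.
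\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:motivic}]
The first claim holds because $C$ is $\rho$-effective. For the second, let $\alpha\colon(\T^\rho)^{\oplus\nu}\to C$ exhibit the type. The fiber of $h(G)\to C$ is $M(X)$, so by Lemma~\ref{lem:effective} the map $\HZ\otimes\alpha$ lifts to $\HZ\otimes h(G)$. By Lemma~\ref{lem:type}(1), this lift splits the map
\[
\Z[1/e]^\nu\cong H^{2\rho}(C,\Z[1/e](\rho))\to H^{2\rho}(G,\Z[1/e](\rho)),
\]
whose image is the kernel in question.
\end{proof}

\begin{rem}\label{rem:large-d}
For all $n\geq1$ and $d\geq2$, Lemmas~\ref{lem:generate} and~\ref{lem:paving} and \eqref{eq:mu} show that $C$ is very $n$-effective. In particular, $\rho\geq n$ under \eqref{eq:range}. On the other hand, the coordinate functions are $n$ sections of the rank $d-1$ bundle without common zero, so $c_{d-1}^n=0$ on $\Hilb_d(\A^n)$. There is thus always a relation in weight $n(d-1)$. Hence \eqref{eq:rho} cannot be the correct bound when $n$ is fixed and $d$ is large.
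\end{rem}

\section{Consequences for the complex and real points}

\begin{thm}\label{thm:top}
Assume \eqref{eq:range}.
\begin{enumerate}
\item The map $\Hilb_d(\A^n)(\C)\to\mathrm{BU}(d-1)$ is $(2\rho-2)$-connected, and $\pi_{2\rho-1}$ of its homotopy fiber is $\Z^\nu$.
\item The map $\Z[c_1,\dots,c_{d-1}]\to H^*(\Hilb_d(\A^n)(\C),\Z)$ is an isomorphism in degrees less than $2\rho$. Its kernel in degree $2\rho$ is a direct summand of rank $\nu$.
\item The map $\Hilb_d(\A^n)(\R)\to\mathrm{BO}(d-1)$ is $(\rho-2)$-connected and is not $(\rho-1)$-connected.
\end{enumerate}
\end{thm}

Let $\bK$ be $\R$ or $\C$. The inclusion $X(\bK)\subset\Hilb_d(\A^n)(\bK)$ is a homotopy equivalence by \cite[Corollary 2.3 and Theorem 6.1]{Totaro}, so we study the pair $(G(\bK),X(\bK))$.

\begin{lem}\label{lem:pi1}
If $n\geq3$, then $X(\C)$ is simply connected, and $X(\R)$ is connected with abelian fundamental group.
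\end{lem}

\begin{proof}
We use Smale's theorem \cite{Smale}: a continuous surjection of compact polyhedra whose fibers are $r$-connected polyhedra is bijective on $\pi_i$ for $i\leq r$ and surjective on $\pi_{r+1}$. All spaces and maps below are semialgebraic, and the spaces are compact.

Let $Y_j$ be the space of sequences $(\varphi_1,\dots,\varphi_j)$, where $I_0=\mm$, each $\varphi_i\colon I_{i-1}\to\bK$ is a nonzero module homomorphism taken up to positive real scalars, and $I_i=\ker\varphi_i$. By \eqref{eq:mu}, the fibers of $Y_j\to Y_{j-1}$ are spheres of dimension at least $2$. So each $Y_j$ is simply connected.

The space of flags of ideals $I_0\supset I_1\supset\dots\supset I_{d-1}$ is the quotient of $Y_{d-1}$ by a free action of $(S^1)^{d-1}$ or $\{\pm1\}^{d-1}$. Its fundamental group is trivial for $\C$ and abelian for $\R$. Forgetting $I_1,I_2,\dots,I_{d-2}$ in turn maps this space onto $X(\bK)$. At the step that forgets $I_j$, the fiber is the projective space of lines in the socle of $\mm/I_{j+1}$, which is nonempty and connected. So the composite is surjective on $\pi_1$.
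\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Take $F=\R$, and let $r_\bK$ be the Betti realization functor from $\SH(\R)$ to spectra given by $\bK$-points. It is symmetric monoidal and preserves colimits, with $r_\C(\T)=S^2$ and $r_\R(\T)=S^1$. For a projective variety $Y$ we have $r_\bK h(Y)\simeq\Sigma^\infty Y(\bK)_+$. Indeed, this holds for smooth $Y$, and both sides take abstract blow-up squares to pushouts, so resolution of singularities applies. Thus $r_\bK C\simeq\Sigma^\infty(G(\bK)/X(\bK))$.

The $C_2$-equivariant realization of $\HZ$ is the Eilenberg--Mac Lane spectrum of the constant Mackey functor $\Z$ \cite[Theorem 4.17]{HO}. Hence $r_\C\HZ$ is the usual Eilenberg--Mac Lane spectrum, and $r_\R\HZ$, the geometric fixed point spectrum, is a nonzero ring spectrum.

Let $\alpha\colon(\T^\rho)^{\oplus\nu}\to C$ exhibit the type of $C$. By Lemma~\ref{lem:type}(1), there is a map $\beta\colon C\to(\T^\rho\otimes\HZ)^{\oplus\nu}$ such that $\beta\alpha$ is induced by the unit of $\HZ$.

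The cofiber of $r_\C\alpha$ is $(2\rho+1)$-connective. So $H_i(G(\C),X(\C))$ vanishes for $i<2\rho$ and is a quotient of $\Z^\nu$ for $i=2\rho$. The map $\beta$ shows that this quotient is $\Z^\nu$ itself. Part (1) now follows from Lemma~\ref{lem:pi1} and the relative Hurewicz theorem. The lift of $\HZ\otimes\alpha$ in the proof of Corollary~\ref{cor:motivic} shows that $H^{2\rho}(G(\C),X(\C))\to H^{2\rho}(G(\C))$ is split injective. This gives (2).

On real points, the two spectra in \eqref{eq:twisted} have $\rho$-connective realizations. The second is the desuspension of the relative Thom space of the determinant line bundle. Therefore
\[
H_i(G(\R),X(\R);\Z)=H_i(G(\R),X(\R);\Z^-)=0\qquad\text{for }i<\rho,
\]
where $\Z^-$ is the sign representation of $\pi_1G(\R)=\Z/2$. Since $\rho\geq n\geq3$ and $\pi_1X(\R)$ is abelian, the inclusion is an isomorphism on $\pi_1$. The group ring $\Z[\Z/2]$ is an extension of $\Z$ by $\Z^-$, so the pair of universal covers also has no homology below degree $\rho$. By the Hurewicz theorem, the inclusion is $(\rho-2)$-connected. Finally, $r_\R(\beta\alpha)\neq0$, so $H_\rho(G(\R),X(\R);\Z)\cong\pi_\rho r_\R C\neq0$. This proves (3).
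\end{proof}

\section{The first relations among the Chern classes}

For large $n$, the same stratification computes the cohomology ring beyond the stable range. Let $y_1,\dots,y_{d-1}$ be the Chern roots of the universal bundle $\mm/K$ on $G$, and put
\[
\Phi_i=\sum_{j=1}^{d-1}y_j^i\,
\frac{\prod_{a\leq b,\ a,b\neq j}(y_j-y_a-y_b)}{\prod_{a\neq j}(y_j-y_a)}\ \in\Z[c_1,\dots,c_{d-1}].
\]
This symmetric polynomial has degree $i+\binom{d-2}2$ in the roots.

\begin{thm}\label{thm:ring}
Let $d\geq5$ and $n\geq2d-6$. Then $\gamma$ induces a ring homomorphism
\[
\Z[c_1,\dots,c_{d-1}]/(\Phi_n,\dots,\Phi_{n+d-2})\to H^*(\Hilb_d(\A^n)(\C),\Z),
\]
which is an isomorphism in degrees at most $4n+(d-4)(d-5)-4$.
\end{thm}

\begin{proof}
Cohomology refers to complex points. We keep the notation of Section~\ref{sec:main}, so $s\geq3$ and $t\leq2-s$. By \eqref{eq:diff}, $\tau$ is nondecreasing and $\rho=\tau(0)$. Put $r=\tau(1)=\rho+2-s-t$. The bound in the theorem is $2r-2$.

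Let $\pi\colon P\to G$ be the projective bundle of rank one quotients $\mathcal L$ of $\mm/K$, with kernel $\mathcal H$. Let $\varepsilon$ be the Euler class of $\mathcal L^{\oplus n}\oplus\Hom(\Sym^2\mathcal H,\mathcal L)$. Over $X$, the coordinates $x_1,\dots,x_n$ and the multiplication of $\mm/I$ define a section of this bundle. It has no zeros, since at a zero $\mathcal H$ would be a proper subalgebra of $\mm/I$ containing all the $x_j$. So the image of
\[
\psi_a\colon H^{2a}(P)\to H^{2\rho+2a}(G),\qquad g\mapsto\pi_*(g\varepsilon),
\]
vanishes on $X$. The pushforward formula for projective bundles gives $\pi_*(c_1(\mathcal L)^i\varepsilon)=\Phi_{n+i}$. Hence the image of $\psi_a$ is the degree $2\rho+2a$ part of the ideal in the statement.

We claim that $\psi_a$ is injective modulo every prime if $a<r-\rho$. Let $g$ be nonzero modulo that prime, and write $\pi_*(g\varepsilon)$ as a sum over $j$, as in the definition of $\Phi_i$. As a rational function of $y_1$, the term $j=1$ has degree at least $\rho$. Every other term has degree at most $a+s-1<n\leq\rho$. This proves the claim. So the image of $\psi_a$ is a direct summand of rank
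\[
b_a=\rk H^{2a}(P)=\rk H^{2a}(\bP^\infty\times\BGL_s).
\]

We now return to the proof of Theorem~\ref{thm:main}, and check that every contribution with $u\geq1$, including those of Step~1, is very $r$-effective. Lemma~\ref{lem:numbers}(3) holds with $r$ in place of $\rho$. For $k\geq2$ this is \eqref{eq:tau1}. For $k\leq1$ the left side is at least $(n-1)s$, and
\[
(n-1)s-r=(s-2)(n+1)-\binom s2\geq0.
\]
The quantity \eqref{eq:excess} is at least $\tau(c)\geq r$ if $c\geq1$ and $j\geq0$, and it is at least $\rho-t\geq r$ if $c=0$ and $j\geq1$. This covers all contributions with $u\geq1$.

The contributions with $u=0$ are the spectra $\T^{\rho+a}$, one for each $a$-dimensional cell of $\bP^\infty\times\Gr_s(\A^n)$. So in degrees less than $2r$, the groups $H^*(G,X)$ vanish in odd degrees, and $H^{2\rho+2a}(G,X)$ has rank at most $b_a$. It follows that $H^*(G)\to H^*(X)$ is surjective in degrees at most $2r-2$, and that its kernel in degree $2\rho+2a\leq2r-2$ has rank at most $b_a$. This kernel contains the image of $\psi_a$, a direct summand of rank $b_a$ in a free abelian group. Hence the two are equal.
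\end{proof}

\end{document}
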